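\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{Theo}{Theorem}[subsection]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}
\newtheorem{Remark}[Theo]{Remark}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\La}{\Lambda}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\tP}{\widetilde P}
\newcommand{\tI}{\widetilde I}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\mmod}{mod}

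\begin{document}

\title[Almost split sequences]{Noetherian abelian categories with almost split sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Hom-finite noetherian abelian categories over an algebraically closed field which have almost split sequences. No homological hypothesis is made. A connected such category is either one of the hereditary categories without projectives found by Reiten and Van den Bergh, or is constructed explicitly from a (possibly infinite) quiver with relations and a family of critical modules. In particular, its Krull dimension is at most one, and it is hereditary as soon as it has no nonzero projective object. The second family contains non-hereditary categories with objects of infinite length.
\end{abstract}

\maketitle

\section*{Introduction}

Almost split sequences in Hom-finite abelian categories have two classical sources. One is the duality between projective and injective modules, which yields them over artin algebras and dualizing varieties; see \cite{AR, ARS}. Lin and Liu have recently developed this mechanism for abelian categories equipped with a Nakayama functor; see \cite{LL}. The other is Serre duality in dimension one; see \cite{RV}. In both situations the existence of almost split sequences amounts to an Auslander-Reiten duality; see \cite{LZ}. However, this criterion does not tell which categories have them.

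The latter problem has been solved for several classes of categories. Reiten and Van den Bergh classified the noetherian Ext-finite categories which are hereditary and satisfy Serre duality; see \cite{RV}. Among length categories, Donkin treated representations of group schemes, Smal\o{} treated quivers, and Coelho and Smal\o{} treated locally finite quivers with locally finitely generated ideals of relations; see \cite{Do, Sm, CS} and the account in \cite{Pa}. Finitely presented representations of infinite quivers are studied in \cite{BLP} and \cite[Section 4]{LL}. The last paper also shows, by an example, that a non-hereditary category with almost split sequences may lack both enough projectives and enough injectives.

In this paper, we solve the problem for all Hom-finite noetherian abelian categories over an algebraically closed field; see (\ref{main}). The connected ones form two families. The first consists of the hereditary categories without projectives in the list of Reiten and Van den Bergh. The second consists of categories $\cA(\La,\cK)$, where $\La$ is given by a quiver with relations and $\cK$ is a set of critical $\La$-modules, subject to four elementary conditions; see (\ref{adm}). Their almost split sequences are those provided by the theorem of Lin and Liu over an enlargement of $\La$; see (\ref{exist}). Thus, in the noetherian case, the two classical sources are the only ones.

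Our starting point is a converse to the construction in \cite{LL}. If an almost split sequence starts with $Y$, then its ending term is determined by a Nakayama type duality applied to the minimal injective copresentation of $Y$ in the ind-completion; see (\ref{dual}). No projective object is needed for this. In Section 2, we use this formula to describe all indecomposable injective objects of the ind-completion. The main step produces projective objects from finite length quotients of injective objects with zero socle; see (\ref{cover}). It leads to a dichotomy for the latter objects; see (\ref{dich}), and this accounts for the two families.

In Section 3, we construct the categories $\cA(\La,\cK)$ and show that they have almost split sequences. The construction attaches an infinite ray to each critical module. It is inspired by the hereditary case, where the missing translates are obtained by inverting a right Serre functor in \cite{RV}, and from ray quivers in \cite{Ri}. In Section 4, we recover the pair $(\La,\cK)$ from an abstract category and complete the classification. The theorem of Reiten and Van den Bergh is not reproved: we use it to list the first family, once heredity has been established. We deduce that a category without nonzero projectives is hereditary; see (\ref{noproj}), and we give examples showing that this fails for injectives and fails without the noetherian hypothesis; see (\ref{ex2}) and (\ref{ex3}).

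\section{Preliminaries}

This section sets up our conventions and states the two theorems that we import from \cite{LL} and \cite{RV}. We work over an algebraically closed field $k$ and write $D=\Hom_k(-,k)$. Categories and functors are $k$-linear, and morphisms are composed from right to left.

\subsection{\sc Noetherian categories}
Let $\cA$ be an essentially small Hom-finite abelian category which is {\it noetherian}, that is, all its objects are noetherian. It is Krull-Schmidt, and it is called {\it connected} if it is nonzero and not a product of two nonzero categories. Its ind-completion $\cG$ is a locally noetherian Grothendieck category whose noetherian objects form $\cA$. Every injective object of $\cG$ is a direct sum of indecomposable ones, and $W\in\cG$ is injective if and only if $\Ext^1(X,W)=0$ for all $X\in\cA$; see \cite{Ga}. We write $E(W)$ for the injective envelope of $W$. Injective objects are taken in $\cG$ and projective objects in $\cA$, unless otherwise stated.

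An object of $\cG$ is called {\it finite} if it has finite length, and {\it torsion} if it is a sum of finite subobjects. A subobject is {\it cofinite} if the quotient is finite. An object is {\it divisible} if it has no nonzero morphism to an object of $\cA$, or equivalently, no simple quotient. A simple object $S$ is a {\it composition factor} of $W$ if it is a subquotient of $W$, that is, $\Hom(W,E(S))\ne0$. If $W$ is finite, then the dimension of this space is the multiplicity of $S$ in $W$.

The words {\it by compactness} refer to the following standard fact: a directed inverse system of nonempty finite dimensional affine spaces has a nonempty limit.

\subsection{\sc Projective objects}
A simple object is called {\it covered} if it is a quotient of a projective object of $\cA$.

\begin{Lemma}\label{proj}
Let $S$ be a simple object.
\begin{enumerate}[$(1)$]
\item If $S$ is covered, then it has a projective cover $P_S$, and there is an isomorphism $\Hom(X,E(S))\cong D\Hom(P_S,X)$, natural in $X\in\cG$.
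\item Suppose that there is $U\in\cA$ such that, for every epimorphism $q:X\to S$ in $\cA$, some $v:U\to X$ satisfies $qv\neq0$. Then $S$ is covered.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $P_S$ be indecomposable projective with quotient $S$. As $\End(P_S)$ is local, $P_S$ has a unique maximal subobject. Choose $f_0:P_S\to E(S)$ with image $S$, and a linear form $\varphi$ with $\varphi(f_0)\ne0$. Let $X\in\cA$. If $f:X\to E(S)$ is nonzero, then $f_0=fu$ for some $u$, by projectivity. If $u:P_S\to X$ is nonzero, then $f_0=fu$ for some $f$, by injectivity. So the pairing $(f,u)\mapsto\varphi(fu)$ is perfect. The case $X\in\cG$ follows by taking limits.

(2) The nonzero subspaces $q\Hom(U,X)$ of $\Hom(U,S)$ form a downward directed family. Hence, some $w\neq 0$ lies in all of them. Restricting to a summand, we may assume that $U$ is indecomposable. If $p:X\to U$ is an epimorphism, then $w=wpv$ for some $v$. Thus $pv$ is not nilpotent, so it is invertible. This shows that $U$ is projective.
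\end{proof}

\subsection{\sc Almost split sequences}
We say that $\cA$ {\it has almost split sequences} if every indecomposable nonprojective object $Z$ is the ending term, and every indecomposable noninjective object $Y$ is the starting term, of an almost split sequence. The other end terms are written $\tau Z$ and $\tau^-Y$. We let $\tau$ vanish on projectives and $\tau^-$ on injectives, and extend both to all objects additively.

Let $\cC$ be a small Hom-finite category whose objects are pairwise non-isomorphic and have local endomorphism algebras. Write $\Mod\cC$ for the category of covariant functors from $\cC$ to vector spaces. For $a\in\cC$, the modules $P_a=\cC(a,-)$ and $I_a=D\cC(-,a)$ are the projective cover and the injective envelope of a simple module $S_a$. The Nakayama equivalence $\nu$ sends $P_a$ to $I_a$; we denote a quasi-inverse by $\nu^-$. A module is {\it finitely presented} if it has a presentation by finite sums of the $P_a$, and {\it finitely copresented} if it has a copresentation by finite sums of the $I_a$. The following is \cite[(3.6.3)]{LL}; its first part goes back to Auslander.

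\begin{Theo}\label{LL}
Let $M\in\Mod\cC$ have a local endomorphism algebra.
\begin{enumerate}[$(1)$]
\item If $M$ is finitely presented and not projective, with minimal projective presentation $d:P_1\to P_0$, then $\Mod\cC$ has an almost split sequence starting with $\tau M=\Ker(\nu d)$ and ending with $M$.
\item If $M$ is finitely copresented and not injective, with minimal injective copresentation $d:I^0\to I^1$, then $\Mod\cC$ has an almost split sequence starting with $M$ and ending with $\tau^-M=\Coker(\nu^-d)$.
\end{enumerate}
\end{Theo}

The next statement combines Theorems A and B of \cite{RV}.

\begin{Theo}\label{RV}
The connected noetherian Ext-finite hereditary abelian categories which have almost split sequences and no nonzero projective or injective objects are, up to equivalence, the following$\,:$
\begin{enumerate}[\rm(a)]
\item the finite dimensional nilpotent representations of an oriented cycle, or of the linearly oriented quiver $A_\infty^\infty;$
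\item the coherent modules over a sheaf of hereditary orders in $M_n(k(X))$, where $X$ is a connected nonsingular projective curve$\,;$
\item the $\mathbb ZA_\infty^\infty$ category and the $\mathbb ZD_\infty$ category of \cite[III.3]{RV}.
\end{enumerate}
Only those in {\rm(a)} are length categories.
\end{Theo}

\section{Injective objects of the ind-completion}

Throughout this section, $\cA$ is a Hom-finite noetherian abelian category having almost split sequences. Our aim is to describe the indecomposable injective objects of $\cG$ and the morphisms between them. We first establish a duality formula, then treat the injective objects with nonzero socle, and finally those with zero socle.

\subsection{\sc A duality formula}
We begin by extending the defining property of an almost split sequence to $\cG$.

\begin{Lemma}\label{detect}
Let $W\in\cG$.
\begin{enumerate}[$(1)$]
\item If $Z\in\cA$ and $0\ne\xi\in\Ext^1(Z,W)$, then $h\xi\ne0$ for some $h:W\to\tau Z$. In particular, divisible objects are injective.
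\item Let $S\subseteq W$ be simple, and let $S\subseteq N\subseteq E(S)$ with $N\in\cA$. If the inclusion $S\to W$ does not extend to $N$, then some morphism from $W$ to an object of $\cA$ is nonzero on $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may assume that $Z$ is indecomposable. The class $\xi$ comes from a class in $\Ext^1(Z,W_0)$, where $W_0\subseteq W$ is noetherian. For each noetherian $W'$ between $W_0$ and $W$, the induced class in $\Ext^1(Z,W')$ is nonzero. So the morphisms $W'\to\tau Z$ sending it to a fixed almost split class form a nonempty finite dimensional affine space. We conclude by compactness.

(2) Apply (1) to the pushout of $0\to S\to N\to N/S\to0$ along $S\to W$.
\end{proof}

The following formula will be used throughout; compare \cite[(2.3.2)]{LL} and \cite{Kr}.

\begin{Prop}\label{dual}
Let $0\to Y\to E^0\xrightarrow{d}E^1$ be a minimal injective copresentation of $Y\in\cA$. There is an exact sequence, natural in $X\in\cA$,
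$$\Hom(X,E^0)\longrightarrow\Hom(X,E^1)\longrightarrow D\Hom(\tau^-Y,X)\longrightarrow0.$$
In particular, $\Ext^1(X,Y)$ embeds in $D\Hom(\tau^-Y,X)$.
\end{Prop}

\begin{proof}
We may assume that $Y$ is indecomposable and not injective. Set $Z=\tau^-Y$ and $G=\Coker\Hom(-,d)$. The functor $G$ contains $\Ext^1(-,Y)$, and it sends left exact sequences to right exact ones. Let $\eta\in G(Z)$ be an almost split class.

We claim, for $0\ne\gamma\in G(X)$, that $G(u)(\gamma)=\eta$ for some $u:Z\to X$. Represent $\gamma$ by $f:X\to E^1$, and put $X'=f^{-1}(\im d)$. Suppose that $\gamma$ vanishes on $X'$. Then there is $g:X\to E^0$ such that $f-dg$ vanishes on $X'=(f-dg)^{-1}(\im d)$. As $\im d$ is essential in $E^1$, we get $f=dg$, a contradiction. So $\gamma$ restricts to a nonzero element of $\Ext^1(X',Y)$, and $\eta$ is a pullback of this element. The claim follows.

Choose a linear form $\varphi$ on $G(Z)$ with $\varphi(\eta)\neq0$, and consider the pairing $(\gamma,u)\mapsto\varphi(G(u)(\gamma))$ on $G(X)\times\Hom(Z,X)$. By the claim, it is nondegenerate in $\gamma$. Let $u\ne0$. Since $\Ker u\to Z$ is not a retraction, $\eta$ vanishes on $\Ker u$. The exact sequence $G(X)\to G(Z)\to G(\Ker u)$ shows that $\eta\in\im G(u)$. So the pairing is nondegenerate in $u$ as well, and hence, it is perfect.
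\end{proof}

\subsection{\sc Krull dimension}
The next result shows that $\cA$ is semisimple modulo its finite objects. In particular, its Krull dimension is at most one.

\begin{Prop}\label{krull}
\begin{enumerate}[$(1)$]
\item If $S$ is simple, then $E(S)$ is torsion.
\item Given $X,Z\in\cA$, there is a cofinite $X'\subseteq X$ with $\Hom(Z,X')=0$.
\item Every subobject $Y$ of $X\in\cA$ is a direct summand of a cofinite subobject. In particular, essential subobjects of $X$ are cofinite.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $X\subseteq E(S)$ be nonzero and noetherian, with largest finite subobject $Y$. Suppose that $X/Y\ne0$. As $Y$ is essential in $X$, every nonzero $W\subseteq X/Y$ satisfies $\Ext^1(W,Y)\neq0$, and hence, $\Hom(\tau^-Y,W)\ne0$. Choose $W$ for which the last space has minimal dimension. The image of a nonzero morphism $\tau^-Y\to W$ lies in every nonzero subobject of $W$, so it is simple. This contradicts the choice of $Y$.

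(2) If $u:Z\to X$ is nonzero, then $fu\ne0$ for some $f:X\to E(S)$ with $S$ simple. By (1), $\Ker f$ is cofinite, and $\Hom(Z,\Ker f)$ is a proper subspace of $\Hom(Z,X)$. We conclude by induction.

(3) By (2) and (\ref{dual}), $\Ext^1(X'/Y,Y)=0$ for some cofinite $X'\supseteq Y$.
\end{proof}

An indecomposable injective object $F$ with zero socle is called {\it generic}. By (\ref{krull})(3), the quotient of $F$ by any nonzero subobject is torsion. Hence, nonzero morphisms between generic objects are isomorphisms. For the same reason, the term $E^1$ in (\ref{dual}) is always torsion.

\begin{Cor}\label{sink}
Let $S$ be simple. There is a morphism $d_S:E(\tau S)\to E(S)$ with kernel $\tau S$, through which every non-isomorphism $f:E\to E(S)$ with $E$ indecomposable injective factors.
\end{Cor}

\begin{proof}
Suppose that $S$ is not projective, and apply (\ref{dual}) to $Y=\tau S$. For $T$ simple, we get $\Hom(T,E^1)\cong D\Hom(S,T)$. So $E^1\cong E(S)$, and we obtain $d_S$ with $\Coker\Hom(-,d_S)\cong D\Hom(S,-)$ on $\cA$. If $S$ is projective, the same holds with $d_S=0$, by (\ref{proj}). Since $f$ kills every morphism $S\to E$, its restriction to each noetherian $X\subseteq E$ factors through $d_S$. These factorizations form an affine space over $\Hom(X,\tau S)$, so $f$ factors by compactness.
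\end{proof}

\subsection{\sc Pr\"ufer objects}
If $S$ is simple and $E(S)$ is not finite, then we call both $S$ and $E(S)$ {\it Pr\"ufer}.

\begin{Prop}\label{pruf}
Let $S$ be Pr\"ufer. Then $E(S)$ is uniserial and divisible, its proper subobjects are finite, and $E(S)/S\cong E(S^+)$ for a Pr\"ufer simple object $S^+$.
\end{Prop}

\begin{proof}
Let $W\subseteq E(S)$ be of infinite length, and let $N_0\subseteq E(S)$ be finite and nonzero. The sum $N$ of the images of all morphisms $N_0\to E(S)$ is finite and stable under $\End(E(S))$. By (\ref{krull})(1), $W$ is not noetherian, so every morphism from $W$ to an object of $\cA$ kills $S$. By (\ref{detect})(2), the inclusion $S\to W$ extends to $N$. This extension is a monomorphism and is the restriction of an endomorphism of $E(S)$. Thus its image is $N$, whence $N_0\subseteq W$. This proves that $W=E(S)$.

It follows that every nonzero quotient of $E(S)$ is indecomposable and divisible. By (\ref{detect}), it is injective, so its socle is simple. The remaining assertions follow.
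\end{proof}

We write $\pi:E(S)\to E(S^+)$ for the projection, and $S^{+n}$ for the iterates of $S^+$. A nonzero morphism from $E(S)$ to an indecomposable injective object is some $\pi^n$ followed by an isomorphism. If the $S^{+n}$ are pairwise non-isomorphic, it follows that
\begin{equation}\label{eqpi}
\Hom(E(S),E(S^{+n}))=k\pi^n.
\end{equation}

\subsection{\sc Existence of projective covers}
A simple object $S$ is called {\it anchored} if it is covered or is a composition factor of a finite injective object. For such $S$, we fix a morphism $a_S:C_S\to E(S)$ and an object $Z_S\in\cA$ as follows. If $S$ is covered, then $C_S=0$ and $Z_S=P_S$. Otherwise, $C_S$ is finite indecomposable injective, $a_S\ne0$, and $Z_S=\tau^-(\Ker a_S)$. By (\ref{proj}) and (\ref{dual}), we have an exact sequence, natural in $X\in\cA$,
\begin{equation}\label{eqZ}
\Hom(X,C_S)\longrightarrow\Hom(X,E(S))\longrightarrow D\Hom(Z_S,X)\longrightarrow0.
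\end{equation}
In particular, $Z_S$ has no simple quotient other than $S$, and $\dim\Hom(Z_S,S)\le1$.

\begin{Lemma}\label{anch}
Let $S$ be anchored.
\begin{enumerate}[$(1)$]
\item If $F$ is generic and $g:F\to E(S)$ has a noetherian kernel, then $\im g\subseteq\im a_S$.
\item If $S$ is Pr\"ufer, then $S^{+n}\not\cong S$ for all $n\ge1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may assume that $g\ne0$ and that $a_S$ is not an isomorphism. The kernel $Y$ of $b=(a_S,g):C_S\oplus F\to E(S)$ is then noetherian and essential, so $b$ is a minimal copresentation of $Y$. By (\ref{dual}), the natural epimorphism
$$\Coker\Hom(-,a_S)\longrightarrow\Coker\Hom(-,b)$$
of functors on $\cA$ is induced by an epimorphism $p:Z_S\to\tau^-Y$. It is bijective on finite objects, since $F$ has zero socle. Thus $\Ker p$ lies in every cofinite subobject of $Z_S$, and it vanishes by (\ref{krull})(2). So the two functors coincide. This means that the restriction of $g$ to any noetherian subobject factors through $a_S$.

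(2) Let $N\subseteq E(S)$ be finite. Its composition factors are Pr\"ufer, so $\Hom(N,C_S)=0$. By (\ref{eqZ}), the multiplicity of $S$ in $N$ is $\dim\Hom(Z_S,N)\le\dim\Hom(Z_S,E(S))$. The last number is finite, by (\ref{eqZ}) with $X=Z_S$. So $S$ occurs only finitely many times in $E(S)$.
\end{proof}

The following proposition is the main step of this section.

\begin{Prop}\label{cover}
Let $F$ be generic.
\begin{enumerate}[$(1)$]
\item $F$ is not noetherian.
\item If some nonzero $f:F\to E(S)$ has a finite image, then $S$ is covered.
\end{enumerate}
\end{Prop}

\begin{proof}
We first prove (2) under the additional hypothesis that there is a non-retraction $c:Y'\to F$ with $Y'\in\cA$ and $\im(fc)=\im f$. Observe that $cv=0$ for any $v:E\to Y'$ with $E$ injective. Indeed, $cv$ vanishes on the torsion summands of $E$, and it would be an isomorphism on a generic summand on which it is nonzero.

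Put $Y=\Ker(fc)$. It is essential in $Y'$, being cofinite and containing all finite subobjects. Let $d':E^0\to E^1$ be a minimal copresentation of $Y'$, and extend $c$ to $\tilde c:E^0\to F$. Since $Y'+\Ker(f\tilde c)=E^0$, we have $E^0/Y\cong E^0/Y'\oplus\im f$. Hence, $(d',f\tilde c)^T:E^0\to E^1\oplus E(S)$ is a minimal copresentation of $Y$. Applying (\ref{dual}) to $Y$ and $Y'$ and dualizing, we get an exact sequence, natural in $X\in\cA$,
$$0\to\Hom(\tau^-Y',X)\to\Hom(\tau^-Y,X)\xrightarrow{\lambda}D\Hom(X,E(S))\to D\Hom(X,Y'),$$
where the last map is induced by $fc$. The first map is induced by an epimorphism $\tau^-Y\to\tau^-Y'$. Let $U$ be its kernel, so that $\lambda(v)=0$ if and only if $v(U)=0$. We shall check that $U$ has the property in (\ref{proj})(2).

Let $q:X\to S$ be an epimorphism in $\cA$. Choose a noetherian $X_1$ between $X$ and $E(X)$ for which the image of $\Hom(X_1,Y')\to\Hom(X,Y')$ is minimal. By compactness, every element of this image extends to $E(X)$, and so it is killed by $c$. Regard $q$ as an element of $\Hom(X,E(S))$, choose a linear form $\varphi$ with $\varphi(q)\ne0$, and define $\varphi_1\in D\Hom(X_1,E(S))$ by $\varphi_1(h)=\varphi(h|_X)$. Then $\varphi_1$ vanishes on $fc\Hom(X_1,Y')$, whence $\varphi_1=\lambda(v)$ for some $v:\tau^-Y\to X_1$. By naturality, a subobject $B\subseteq X_1$ contains $v(U)$ if and only if $\varphi_1$ vanishes on $\Hom(X_1/B,E(S))$. This holds for $B=X$. It fails for $B=\Ker q$, since $q$ extends to a morphism $X_1\to E(S)$. Thus $v$ restricts to a morphism $U\to X$ whose composite with $q$ is nonzero. So $S$ is covered.

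Suppose now that $F$ is noetherian, with a simple quotient $S$. Either $F$ is projective, or there is a nonsplit epimorphism $c:Y'\to F$ in $\cA$. In both cases $S$ is covered, so $a_S=0$. Then $F\to S\to E(S)$ contradicts (\ref{anch})(1). This proves (1). Finally, the additional hypothesis in (2) is satisfied by the inclusion of a noetherian $Y'\subseteq F$ with $f(Y')=\im f$, which is a proper subobject by (1).
\end{proof}

\subsection{\sc Chains of simple objects}
We now study the morphisms into a Pr\"ufer object. A morphism is called {\it negligible} if it factors through a finite injective object.

\begin{Lemma}\label{lift}
Let $S$ be Pr\"ufer.
\begin{enumerate}[$(1)$]
\item There is at most one Pr\"ufer simple $T$ with $T^+\cong S$. We denote it by $S^-$.
\item If $S^-$ exists, then every epimorphism $g:F\to E(S)$ with $F$ generic is of the form $\pi g'+e$, where $g':F\to E(S^-)$ is an epimorphism and $e$ is negligible.
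\item Suppose that $S^-$ does not exist and that $E(S)$ is a quotient of a generic object $F$. There is an epimorphism $d:F\to E(S)$ with a noetherian kernel such that every morphism $F'\to E(S)$ with $F'$ generic is of the form $d\phi+e$, where $\phi:F'\to F$ and $e$ is negligible.
\end{enumerate}
\end{Lemma}

\begin{proof}
The morphism $d_S$ of (\ref{sink}) has a noetherian kernel. So it maps every non-noetherian summand of $E(\tau S)$ onto $E(S)$. In a decomposition of $E(\tau S)$ into indecomposables, at most one summand is non-noetherian; for otherwise, a subobject of $\Ker d_S$ would project onto such a summand. In view of (\ref{cover})(1), $E(\tau S)=C\oplus E^*$, where $C$ is finite and $E^*$ is zero, Pr\"ufer or generic. Let $d$ be the restriction of $d_S$ to $E^*$.

If $T^+\cong S$, then $\pi=dv$ for some $v:E(T)\to E^*$, since $\Hom(E(T),C)=0$. Being nonzero, $v$ is an epimorphism. As $\Ker\pi$ is simple and $\Ker d\ne0$, it is an isomorphism. This proves (1), and (2) follows from (\ref{sink}). In the situation of (3), the given epimorphism is not negligible, so $\Hom(F,E^*)\neq0$. Moreover, $E^*$ is not Pr\"ufer, for otherwise $S^-$ would exist. Hence $E^*\cong F$, and (3) follows from (\ref{sink}).
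\end{proof}

By (\ref{lift})(1), the map $S\mapsto S^+$ partitions the Pr\"ufer simple objects into {\it chains}. Each chain is a finite {\it cycle}, a {\it line} indexed by $\mathbb Z$, or a {\it ray} $z,z^+,z^{+2},\ldots$ whose initial term $z$ has no predecessor. A chain is called {\it free} if it contains no anchored object. Cycles are free, by (\ref{anch})(2). If $S$ lies in a free chain, then negligible morphisms to $E(S)$ vanish, and nonzero morphisms from generic objects to $E(S)$ are epimorphisms, by (\ref{cover})(2).

\subsection{\sc Generic objects}
We first determine the quotients of a generic object.

\begin{Lemma}\label{quot}
Let $F$ be generic, and let $L\subseteq F$ be nonzero and noetherian. Then $F/L$ is the direct sum of a finite object and a nonempty family of Pr\"ufer injective objects.
\end{Lemma}

\begin{proof}
The largest divisible subobject of $F/L$ is injective and torsion. So it is a direct sum of Pr\"ufer objects, and it has a complement $R$. In view of (\ref{cover})(1), it suffices to show that $R$ is finite. For $N$ finite, (\ref{dual}) gives
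$$\Hom(N,R)\subseteq\Hom(N,F/L)\cong\Ext^1(N,L)\subseteq D\Hom(\tau^-L,N).$$

Let $S\subseteq R$ be simple. We claim that some morphism $R\to E(S)$ with a finite image is nonzero on $S$. This is clear if $E(S)$ is finite. Otherwise, the inclusion $S\to R$ does not extend to $E(S)$, as $R$ has no nonzero divisible subobject. By compactness, it fails to extend to some finite subobject of $E(S)$, and the claim follows from (\ref{detect})(2). By (\ref{cover})(2), $S$ is covered.

The sum of the images of all morphisms from projective objects to $\tau^-L$ is the image of a single projective object $P$. Every covered simple quotient of $\tau^-L$ is a quotient of $P$, so there are only finitely many of them up to isomorphism. By the displayed inclusions, the socle of $R$ is finite. The claim now shows that $R$ embeds in a finite object.
\end{proof}

\begin{Prop}\label{dich}
Every generic object $F$ satisfies one of the following.
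\begin{enumerate}[$(1)$]
\item Each composition factor of $F$ lies in a free line or in a cycle.
\item There is an exact sequence $0\to K\to F\xrightarrow{d}E(z)\to0$, where $z$ is the initial term of a free ray, $K$ is noetherian, and all composition factors of $K$ are covered. Moreover, $\End(F)=k$, $\Hom(F,E(z^{+n}))=k\pi^nd$, and $\Hom(F',E(z^{+n}))=0$ for every generic $F'\not\cong F$ and all $n\ge0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose first that $F$ has a quotient $E(S)$ with $S$ in a ray, of initial term $z$. By (\ref{lift}), there is an epimorphism $d:F\to E(z)$ as in (\ref{lift})(3), with a noetherian kernel $K$. Applying (\ref{anch})(1) to the morphisms $\pi^nd$, we see that the ray is free. By (\ref{lift}) again, every morphism from a generic $F'$ to $E(z^{+n})$ is of the form $\pi^nd\phi$. Let $\phi\in\End(F)$. As $d\phi(K)$ is finite, $\pi^nd\phi$ kills $K$ for some $n$. By (\ref{eqpi}), $\pi^nd(\phi-c)=0$ for some $c\in k$. So $\phi-c$ is not invertible, and $\phi=c$. This proves the assertions on morphisms.

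Let $g:F\to E(T)$ have an infinite image, where $T$ is simple. Then $T$ is Pr\"ufer, and some $\pi^ng\neq 0$ factors through $E(z)$. Hence $T$ lies in the ray, and $g(K)=0$. Thus the composition factors of $K$ are covered, by (\ref{cover})(2). So (2) holds.

Suppose next that $F$ has no such quotient, and that (1) fails. Take $0\neq g:F\to E(S)$, where $S$ lies neither in a free line nor in a cycle. If $\im g$ is finite, then $S$ is covered. Otherwise, $g$ is an epimorphism and $S$ lies in a line which is not free; moving along the line by $\pi$ or by (\ref{lift})(2), we may assume that $S$ is anchored. In both cases, $S$ is anchored and $\im g\not\subseteq\im a_S$. By (\ref{eqZ}), there is a nonzero morphism $Z_S\to F$. Its image $L$ has no simple quotient other than $S$, and $\dim\Hom(L,S)=1$.

Write $F/L=R\oplus\bigoplus_{i\in J}E(S_i)$ as in (\ref{quot}), with projections $g_i:F\to E(S_i)$. No $S_i$ lies in a ray, so $g_i=\pi g_i'+e_i$ as in (\ref{lift})(2). We make the following observation.

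\smallskip
\noindent$(*)$ {\it Let $h:F\to E(S_i^-)$ and $g:F\to E(S_i)$ both kill $L$, with $g-\pi h$ of finite image. Then $g$ does not induce the identity on the summand $E(S_i)$ of $F/L$.}
\smallskip

\noindent Indeed, $g-\pi h$ vanishes on this divisible summand, and $\pi$ is not a retraction.

By $(*)$, $g_i'(L)$ is a nonzero finite subobject of $E(S_i^-)$, and its top is $S$. Hence, all the $S_i$ lie in the chain of $S$, which is a line by (\ref{anch})(2). Write $S=(S_i^-)^{+r_i}$ with $r_i\ge0$. Every nonzero morphism $L\to E(S_i^-)$ has an image with top $S$. So composition with $\pi^{r_i}$ embeds $\Hom(L,E(S_i^-))$ in $\Hom(L,S)$. If $i\ne j$ and $m=r_j-r_i\ge0$, then $\pi^mg'_j(L)\ne0$, and therefore $h=g_i'-c\pi^mg_j'$ kills $L$ for some $c\in k$. This contradicts $(*)$ for $g=g_i-c\pi^mg_j$. Thus $J=\{i\}$, and $\Ker g_i$ is noetherian. Since $e_i$ has a finite image, $\Ker g_i'$ is noetherian too. Now the epimorphism $\pi^{r_i}g_i':F\to E(S)$ contradicts (\ref{anch})(1).
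\end{proof}

We can now separate the first family from the second.

\begin{Theo}\label{hered}
If $\cA$ is connected and has a free line or a cycle, then $\cA$ is hereditary and Ext-finite, and contains no nonzero projective or injective object.
\end{Theo}

\begin{proof}
Let $\Sigma$ be the union of the free lines and the cycles. Let $\mathcal E_1$ consist of the $E(S)$ with $S\in\Sigma$ and the generic objects of type (\ref{dich})(1), and let $\mathcal E_2$ consist of the other indecomposable injective objects. All composition factors of objects in $\mathcal E_1$ lie in $\Sigma$. No composition factor of an object in $\mathcal E_2$ does: for finite objects this holds by freeness, for Pr\"ufer objects by (\ref{pruf}), and for generic objects by (\ref{dich})(2). So there is no nonzero morphism between $\mathcal E_1$ and $\mathcal E_2$, in either direction. Decomposing injective copresentations accordingly, we write $\cA$ as a product of two categories. Thus $\mathcal E_2$ is empty.

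It follows that no simple object is covered, so $\cA$ has no nonzero projective object. By (\ref{pruf}) and (\ref{cover})(2), all injective objects are divisible. Hence, no nonzero one is noetherian, and their quotients are injective by (\ref{detect}). So $\cA$ is hereditary, and it is Ext-finite by (\ref{dual}).
\end{proof}

\section{Categories given by admissible pairs}

In this section, we construct the second family and show that its members have almost split sequences. Here $\La=kQ/\mathfrak a$, where $Q$ is a quiver and $\mathfrak a$ is an ideal contained in the square of the ideal generated by the arrows. We assume that $\La$ is {\it locally semiperfect}: the spaces $e_y\La e_x$ are finite dimensional and the algebras $e_x\La e_x$ are local; see \cite[(4.4.1)]{LL}. We regard $\La$ as a category with objects $x\in Q_0$, so that the notation of (1.3) applies.

\subsection{\sc Admissible pairs}
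A $\La$-module is called {\it critical} if it is infinite dimensional and its nonzero submodules have finite codimension. Critical modules are noetherian, and nonzero morphisms between them are injective. Given a set $\cK$ of critical modules, let $\cB=\cB(\cK)$ be the category of modules which embed in some $N\oplus K_1\oplus\cdots\oplus K_r$, where $N$ is finite dimensional and $K_i\in\cK$. A vertex $x$, as well as the module $P_x$, is called {\it exceptional} if $P_x\notin\cB$.

\begin{Defn}\label{adm}
The pair $(\La,\cK)$ is called {\it admissible} if the following hold.
\begin{enumerate}
\item[(A1)] If $I_x$ is infinite dimensional, then $I_x/S_x\cong I_{x^+}$ for some vertex $x^+$; and the map $x\mapsto x^+$ is injective.
\item[(A2)] Let $K,K'\in\cK$ and $0\ne L\subseteq K$. Then $\Hom(L,K')$ is spanned by the inclusion if $K=K'$, and is zero otherwise.
\item[(A3)] No exceptional vertex lies in the support of a module in $\cK$.
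\item[(A4)] If $x$ is exceptional, then $\rad P_x$ is isomorphic to a module in $\cK$ or to an exceptional $P_y$; and these radicals are pairwise non-isomorphic.
\end{enumerate}
\end{Defn}

\begin{Lemma}\label{A1}
Assume {\rm(A1)}. Each $I_x$ is artinian and is a union of finite dimensional submodules. Every submodule of a finite direct sum of the $I_x$ is the direct sum of a finite dimensional module and an injective module. In particular, $\tau M$ is finite dimensional for every finitely presented $M$.
\end{Lemma}

\begin{proof}
Let $U$ be the set of vertices $x$ with $I_x$ infinite dimensional. For $x\in U$, we have $\rad(e_x\La)\cong e_{x^+}\La$. So exactly one arrow ends at $x$, and it starts at $x^+\in U$. The vertices $x^{+n}$ are distinct, since a locally finite dimensional module is not isomorphic to a proper submodule. Hence, $I_x$ is the uniserial module with value $k$ along the path $\cdots\to x^{+2}\to x^+\to x$. This proves the first assertion.

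Let $W$ be an infinite dimensional submodule of a finite direct sum of the $I_x$, and let $W_0\subseteq W$ be minimal of finite codimension. Then $W_0\ne0$ has no simple quotient. So it is supported in $U$, and all arrows $x^+\to x$ act surjectively on it. Choose a nonzero element of its socle at some vertex $x$, and lift it successively to the vertices $x^{+n}$. By the injectivity of $x\mapsto x^+$, these elements span a copy of $I_x$, which splits off from $W$. The second assertion follows by induction on the length of the socle. The last one holds because $\tau M$ has no nonzero injective summand.
\end{proof}

\begin{Lemma}\label{A2}
Assume {\rm(A2)}. Every submodule of a finite direct sum of modules in $\cK$ has finite codimension in a direct summand. The category $\cB$ is Hom-finite, noetherian, and closed under submodules and quotients. The modules in $\cK$ are injective in $\cB$.
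\end{Lemma}

\begin{proof}
Consider the quotient of the category of noetherian modules by the finite dimensional ones. By (A2), the modules in $\cK$ become simple and pairwise non-isomorphic there, and the morphisms between them are unchanged. Let $H$ be a finite direct sum of modules in $\cK$, and let $L\subseteq H$. In the quotient category, $L$ is the image of an idempotent $e\in\End(H)$. Then $(1-e)L$ is finite dimensional, hence zero, and $L$ has finite codimension in $eH$.

Let $M\subseteq N\oplus H$ with $N$ finite dimensional. Applying the above to the projection of $M$ to $H$, we find that $(N\oplus H)/M$ is the direct sum of a finite dimensional module and a summand of $H$. So $\cB$ is closed under quotients. Any $f:M\to K$ with $K\in\cK$ agrees in the quotient category with the restriction of a morphism $N\oplus H\to K$. The difference has a finite dimensional image, so it is zero. The other assertions are clear.
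\end{proof}

The argument for the next lemma is modelled on the rejection lemma of Drozd and Kirichenko; see \cite{DK}.

\begin{Lemma}\label{A4}
Assume {\rm(A2)} and {\rm(A3)}. Then {\rm(A4)} holds if and only if every finitely presented indecomposable nonprojective module lies in $\cB$. In this case, every finitely generated module is noetherian, and is a direct sum of a module in $\cB$ and exceptional projective modules.
\end{Lemma}

\begin{proof}
Assume (A4), and let $x$ be exceptional. Either the radical series of $P_x$ reaches a module in $\cK$ through exceptional projective modules, or $P_x$ is uniserial with pairwise distinct composition factors, all at exceptional vertices. In both cases, $P_x$ is critical, and every morphism to $P_x$ from a submodule is a multiple of the inclusion. If two exceptional projective modules have isomorphic nonzero submodules, then their radical series meet, by (A2) and (A3); so one embeds in the other, by (A4).

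Let $M$ be a quotient of $P_{x_1}\oplus\cdots\oplus P_{x_r}$. Add to $\cK$ those exceptional $P_{x_i}$ which are maximal for embedding, and remove the members of $\cK$ which embed in them. The resulting set $\cK'$ satisfies (A2), and all $P_{x_i}$ lie in $\cB(\cK')$. By (\ref{A2}), $M\in\cB(\cK')$. So $M$ is noetherian, and it embeds in a direct sum of a module in $\cB$ and some exceptional $P_y$. A submodule of such a $P_y$ either is an exceptional projective module or lies in $\cB$. Hence, $M$ either has an exceptional projective summand or lies in $\cB$. This proves the necessity and the last assertion.

Conversely, assume that the finitely presented indecomposable nonprojective modules lie in $\cB$, and let $x$ be exceptional. By (A3), $\Hom(P_x,K)=0$ for $K\in\cK$. For $0\ne u\in e_y\rad P_x$, the module $P_x/\La u$ lies in $\cB$, and so it is finite dimensional. Thus $P_x$ is critical. It follows that finitely generated modules are noetherian, hence finitely presented, and decompose as stated. Being critical, $\rad P_x$ is an exceptional projective module or embeds in some $K\in\cK$.

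If (A4) fails, we therefore have, for some exceptional $x$, a non-surjective monomorphism $j:\rad P_x\to H$, where either $H\in\cK$, or $H=P_y$ with $y\ne x$ exceptional and $\im j=\rad P_y$. The pushout $M$ of $j$ and $\rad P_x\to P_x$ contains $P_x$, so $M\notin\cB$. Hence, $M$ maps onto an exceptional $P_w$. One of the induced maps $P_x\to P_w$ and $H\to P_w$ is surjective, hence bijective. We may assume that it is the first: this is forced if $H\in\cK$, and the situation is symmetric otherwise. We obtain $h:H\to P_x$ such that $hj$ is the inclusion. Since $h$ is injective and $H\not\cong P_x$, we have $\im h\subseteq\rad P_x=\im(hj)$. So $j$ is surjective, a contradiction.
\end{proof}

\subsection{\sc Attaching rays}
For the rest of this section, $(\La,\cK)$ is admissible.

\begin{Defn}\label{model}
An object of $\cA(\La,\cK)$ consists of a module $M\in\cB$ and, for each $K\in\cK$, a sequence of linear maps
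$$\cdots\longrightarrow V_{K,2}\longrightarrow V_{K,1}\longrightarrow V_{K,0}=D\Hom_\La(M,K),$$
such that $\sum_{K,n}\dim V_{K,n}<\infty$. A morphism consists of a $\La$-linear map $f$ and morphisms of the sequences, which are given by $D\Hom_\La(f,K)$ at $n=0$.
\end{Defn}

We shall regard these objects as modules. Let $\tL$ be obtained from $\La$ by adding objects $(K,n)$, with $K\in\cK$ and $n\ge0$, and setting
$$\tL(x,(K,0))=D(e_xK),\qquad\tL((K,n),(K,m))=k\quad(n\ge m),$$
with the evident composition. The other new morphism spaces are zero. Theorem \ref{LL} applies to $\tL$, and we write $\tP_a$ and $\tI_a$ for its indecomposable projective and injective modules. A $\tL$-module consists of a $\La$-module $M$, sequences $(V_{K,n})_{n\ge0}$, and $\La$-linear maps $M\to V_{K,0}\otimes_kK$. The latter induce maps
$$u_K:DV_{K,0}\longrightarrow\Hom_\La(M,K).$$
Thus $\cA(\La,\cK)$ is the full subcategory of $\Mod\tL$ defined by the conditions that $M\in\cB$, that $\bigoplus V_{K,n}$ is finite dimensional, and that all $u_K$ are bijective.

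For $x\in Q_0$, the module $\tP_x$ restricts to $P_x$ and has bijective maps $u_K$; by (A3), its part $\bigoplus V_{K,n}$ is finite dimensional. The module $\tI_x$ is $I_x$ extended by zero. On the ray attached to $K$, the modules $\tP_{K,m}$ and $\tI_{K,m}$ take the value $k$ for $n\le m$ and for $n\ge m$, respectively. They vanish elsewhere, except that $\tI_{K,0}$ restricts to $K$ on $\La$.

\begin{Lemma}\label{wide}
The category $\cA(\La,\cK)$ is Hom-finite, consists of noetherian $\tL$-modules, and is closed under kernels, cokernels and extensions in $\Mod\tL$.
\end{Lemma}

\begin{proof}
By (\ref{A2}), only the closure under extensions needs a proof. Consider an extension of objects in $\cA(\La,\cK)$, with restriction $0\to M'\to M\to M''\to0$ to $\La$. Comparing the sequences given by $DV_{K,0}$ and $\Hom_\La(-,K)$, we see that $u_K$ is bijective for the middle term, and that every morphism $M'\to K$ extends to $M$. Hence, there is a morphism with a finite dimensional kernel from $M$ to a finite direct sum of modules in $\cK$. By (A3), $M$ has no exceptional projective summand. So $M\in\cB$, by (\ref{A4}).
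\end{proof}

\begin{Lemma}\label{copres}
Every $Y\in\cA(\La,\cK)$ is finitely copresented over $\tL$. Its minimal injective copresentation $d:E^0\to E^1$ is bijective at $(K,n)$ for all $K$ and all large $n$.
\end{Lemma}

\begin{proof}
Write $Y=(M,V)$. The common kernel of all morphisms from $M$ to modules in $\cK$ is finite dimensional. Hence, the socle of $Y$ is finite dimensional and essential, and it contains the spaces $V_{K,0}$. So $E^0$ is a finite direct sum of modules $\tI_a$, and $C=E^0/Y$ vanishes at all $(K,0)$. Therefore, $C$ is the direct sum of a $\La$-module $C'$ and a module $C''$ supported on the rays.

We have $C'=(I\oplus H)/M$, where $I$ is a finite direct sum of modules $I_x$ and $H=\bigoplus V_{K,0}\otimes K$. Since the $u_K$ are injective, the image of $M$ in $H$ has finite codimension, by (\ref{A2}). Thus $C'$ is artinian by (\ref{A1}), and its injective envelope is a finite direct sum of modules $\tI_x$. The module $C''$ is supported on finitely many rays, its values have bounded dimension, and its structure maps are surjective. So it is a finite direct sum of modules $\tI_{K,m}$ with $m\ge1$. Both assertions follow.
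\end{proof}

\subsection{\sc The existence theorem}
It remains to check that the translations of $\Mod\tL$ preserve $\cA(\La,\cK)$.

\begin{Theo}\label{exist}
If $(\La,\cK)$ is admissible, then $\cA(\La,\cK)$ is a Hom-finite noetherian abelian category having almost split sequences. These sequences are almost split in $\Mod\tL$.
\end{Theo}

\begin{proof}
Write $\cA=\cA(\La,\cK)$. By (\ref{LL}) and (\ref{wide}), it suffices to show that the translates over $\tL$ of indecomposable objects of $\cA$ are defined and lie in $\cA$.

Let $Y\in\cA$ be indecomposable and not injective. Take $d$ as in (\ref{copres}), so that $\tau^-Y$ is the cokernel of $\nu^-d:P^0\to P^1$. For $K\in\cK$ and $i=0,1$, we have exact sequences
$$0\longrightarrow c(P^i)\longrightarrow DP^i(K,0)\xrightarrow{\,u_K\,}\Hom_\La(P^i|_\La,K)\longrightarrow0,$$
where $c(P^i)$ has one basis vector for each summand $\tP_{K,m}$ of $P^i$. The map $c(P^1)\to c(P^0)$ is the transpose of the scalar matrix formed by the components of $d$ between the summands $\tI_{K,m}$. The same matrix describes $d$ at $(K,n)$ for large $n$, so it is invertible. By the Snake Lemma, $u_K$ is bijective for $\tau^-Y$. By (\ref{A4}), the restriction of $\tau^-Y$ to $\La$ is $B\oplus P$, where $B\in\cB$ and $P$ is a sum of exceptional projective modules. By (A3), $P$ extended by zero is a projective summand of $\tau^-Y$. Hence $P=0$, and $\tau^-Y\in\cA$.

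Let now $X=(M,V)\in\cA$ be indecomposable and not projective. Let $X'$ be the submodule formed by $M$ and the $V_{K,0}$, and put $X''=X/X'$. Since $D\Hom_\La(-,K)$ is right exact, a minimal projective presentation of $M$ induces a finite presentation $d'$ of $X'$ by modules $\tP_x$. By (\ref{A1}), $T'=\Ker(\nu d')$ is a finite dimensional $\La$-module, and $C=\Coker(\nu d')$ is a union of such modules. The module $X''$ is a finite direct sum of interval modules $[a,b]$ on the rays, with $1\le a\le b$. These are presented by $\tP_{K,a-1}\to\tP_{K,b}$. The kernel of $\tI_{K,a-1}\to\tI_{K,b}$ lies in $\cA$; for $a=1$, this uses (A2). Thus $X''$ has a finite presentation $d''$ with $T''=\Ker(\nu d'')\in\cA$.

The Horseshoe Lemma and the Snake Lemma yield a finite presentation $d$ of $X$ and an exact sequence
$$0\longrightarrow T'\longrightarrow\Ker(\nu d)\longrightarrow T''\longrightarrow C.$$
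The image of the noetherian module $T''$ in $C$ is a finite dimensional $\La$-module, so it lies in $\cA$. By (\ref{wide}), $\Ker(\nu d)$ lies in $\cA$, and so does its direct summand $\tau X$.
\end{proof}

\section{The classification}

In this section, we show that the categories not covered by Theorem \ref{hered} are given by admissible pairs. We then state the classification, specialize it to length categories, and give examples.

\subsection{\sc Recovering the admissible pair}
The algebra $\tL$ will be the opposite of the category of indecomposable injective objects.

\begin{Prop}\label{recon}
Let $\cA$ be a Hom-finite noetherian abelian category having almost split sequences, with no free line and no cycle. Then $\cA\simeq\cA(\La,\cK)$ for an admissible pair $(\La,\cK)$.
\end{Prop}

\begin{proof}
{\it Step 1: the algebra.} The generic objects $F_\omega$, with $\omega\in\Omega$, are all of type (\ref{dich})(2). So we have exact sequences $0\to K_\omega\to F_\omega\to E(z_\omega)\to0$, and the rays of the $z_\omega$ are free and distinct. Call them the {\it special rays}. Put $E_{\omega,0}=F_\omega$ and $E_{\omega,n}=E(z_\omega^{+(n-1)})$ for $n\ge1$. List the other indecomposable injective objects as $E_x=E(S_x)$, with $x\in Q_0$. By (\ref{pruf}), (\ref{dich}) and the freeness of the special rays, the only morphism spaces which may be nonzero are
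$$\Hom(E_y,E_x),\quad\Hom(F_\omega,E_x)=\Hom(K_\omega,E_x),\quad\Hom(E_{\omega,m},E_{\omega,n})=k\ \ (m\le n).$$
They are finite dimensional: the first by (\ref{eqpi}) or because $E_y$ is finite, and the second by (\ref{proj})(1), as the composition factors of $K_\omega$ are covered. Consequently, $\Hom(X,E_a)$ is finite dimensional for every $X\in\cA$ and every index $a$.

Let $\Gamma$ be the category with $\Gamma(a,b)=\Hom(E_b,E_a)$, and let $\La$ be its full subcategory on $Q_0$. A composite of $n$ non-isomorphisms starting at $E_y$ kills the $n$-th term of the socle series of $E_y$. Hence $\rad^n\La(x,y)=0$ for large $n$, depending on $x$ and $y$. So $\La$ is generated by lifts of a basis of $\rad\La/\rad^2\La$, and it is a locally semiperfect algebra given by a quiver with relations.

Define $\Phi:\cG\to\Mod\Gamma$ by $(\Phi W)(a)=D\Hom(W,E_a)$, and let $\Psi W$ be the restriction of $\Phi W$ to $\La$. The functor $\Phi$ is exact and faithful, and it sends $E_a$ to the injective module at $a$. If $\Hom(W,E_a)$ is finite dimensional, then $\Phi$ is bijective on this space, by comparing dimensions. For $X\in\cA$, the object $E(X)/X$ is artinian, by (\ref{pruf}) and (\ref{dich})(2). So $X$ is copresented by finite direct sums of the $E_a$. Therefore, $\Phi$ is fully faithful on $\cA$.

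Set $\overline K_\omega=\Psi K_\omega=\Psi F_\omega$ and $\cK=\{\overline K_\omega\mid\omega\in\Omega\}$. Since $I_x=\Psi E_x$, Condition (A1) follows from (\ref{pruf}) and (\ref{lift})(1).

\smallskip
{\it Step 2: Conditions {\rm(A2)} and {\rm(A3)}.} Let $\cB_0$ be the Serre subcategory of $\cA$ of objects with no composition factor in a special ray. The functor $\Psi$ is faithful on $\cB_0$. As these rays are free, $\cB_0$ contains the $K_\omega$ and all projective objects. Given $X\in\cA$, decompose $E(X)$ into indecomposables, and let $X_0$ be the intersection of $X$ with the sum of the summands $E_x$ and the subobjects $K_\omega$ of the generic summands. Then $X_0\in\cB_0$, and $X/X_0$ is finite with composition factors in the special rays. Hence,
\begin{equation}\label{eqX0}
\Psi X=\Psi X_0\in\cB(\cK),\qquad\Hom(X,F_\omega)=\Hom(X_0,F_\omega)=\Hom(X_0,K_\omega).
\end{equation}
If $S_x$ is covered, then $\Psi P_{S_x}\cong P_x$ by (\ref{proj})(1). This gives (A3).

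We claim, for $X\in\cB_0$, that $\Psi$ induces a bijection
\begin{equation}\label{eqK}
\Hom(X,K_\omega)\longrightarrow\Hom_\La(\Psi X,\overline K_\omega).
\end{equation}
The map is injective. For $X$ projective, both sides have the same dimension by (\ref{proj})(1). In general, by noetherianity, there is a complex $P_1\to P_0\to X\to0$, with $P_0,P_1$ projective, whose homology at $P_0$ and at $X$ has no covered composition factor. On $\cB_0$, the functor $\Hom(-,K_\omega)=\Hom(-,F_\omega)$ is exact and kills this homology. So $\Hom(X,K_\omega)$ is the kernel of $\Hom(P_0,K_\omega)\to\Hom(P_1,K_\omega)$. The right-hand side of (\ref{eqK}) embeds in the same kernel, since $\overline K_\omega$ and $\Coker(\Psi P_0\to\Psi X)$ have disjoint supports. This proves the claim.

The module $\overline K_\omega$ is infinite dimensional. A nonzero element of $e_x\overline K_\omega$ corresponds to a morphism $P_{S_x}\to K_\omega$, and it generates $\Psi L$, where $L$ is the image. Since $L$ is cofinite in $K_\omega$, the module $\overline K_\omega$ is critical, and all its submodules are of the form $\Psi L$ with $L\subseteq K_\omega$. For $L\ne0$, the claim gives
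$$\Hom_\La(\Psi L,\overline K_{\omega'})\cong\Hom(L,F_{\omega'})\cong\Hom(F_\omega,F_{\omega'}).$$
So (A2) holds. The list of morphisms in Step 1 now identifies $\Gamma$ with $\tL$.

\smallskip
{\it Step 3: Condition {\rm(A4)}.} Let $M$ be a finitely presented indecomposable nonprojective $\La$-module. By (\ref{A1}), $\tau M$ is finite dimensional. Its minimal injective copresentation is $\Psi d$, for some $d:E^0\to E^1$ between finite direct sums of the $E_x$. Then $Y=\Ker d$ is finite, and $d$ is its minimal copresentation. Apply (\ref{dual}) to the finite subobjects of $E_y$ and pass to the limit, which is exact as all terms are finite dimensional. We get isomorphisms, natural in $y$,
$$(\Psi\tau^-Y)(y)=D\Hom(\tau^-Y,E_y)\cong\Coker\Hom(E_y,d)\cong(\Coker\nu^-\Psi d)(y).$$
Hence $M\cong\Psi\tau^-Y$, which lies in $\cB(\cK)$ by (\ref{eqX0}). So (A4) holds, by (\ref{A4}).

\smallskip
{\it Step 4: the image of $\Phi$.} Let $X\in\cA$. The maps $u_K$ of $\Phi X$ are the maps $\Hom(X,F_\omega)\to\Hom_\La(\Psi X,\overline K_\omega)$, which are bijective by (\ref{eqX0}) and (\ref{eqK}). Since $X/X_0$ is finite, $\Phi X\in\cA(\La,\cK)$. Conversely, by (\ref{copres}), every object of $\cA(\La,\cK)$ is isomorphic to $\Phi W$, where $W$ is the kernel of a morphism between finite direct sums of the $E_a$. As $\Phi W$ is noetherian and $\Phi$ is exact and faithful, $W\in\cA$.
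\end{proof}

\subsection{\sc The main theorem}
Combining the preceding results, we obtain the classification.

\begin{Theo}\label{main}
Let $\cA$ be a connected Hom-finite noetherian abelian category over an algebraically closed field. Then $\cA$ has almost split sequences if and only if it is equivalent to
\begin{enumerate}[$(1)$]
\item one of the hereditary categories {\rm(a), (b), (c)} in Theorem {\rm\ref{RV}}$;$ or
\item a category $\cA(\La,\cK)$, where $(\La,\cK)$ is an admissible pair.
\end{enumerate}
\end{Theo}

\begin{proof}
The sufficiency follows from (\ref{RV}) and (\ref{exist}). For the necessity, apply (\ref{hered}) and (\ref{RV}) if $\cA$ has a free line or a cycle, and (\ref{recon}) otherwise.
\end{proof}

As a first consequence, the hypotheses of heredity and Ext-finiteness in Theorem \ref{RV} can be replaced by Hom-finiteness.

\begin{Cor}\label{noproj}
Let $\cA$ be a connected Hom-finite noetherian abelian category having almost split sequences and no nonzero projective object. Then $\cA$ is hereditary. It is either listed in Theorem {\rm\ref{RV}}, or equivalent to the category of finite dimensional representations of $0\to1\to2\to\cdots$.
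\end{Cor}

\begin{proof}
Suppose that $\cA=\cA(\La,\cK)$. Since no $\tP_x$ lies in $\cA$, all vertices are exceptional. So $\cK=\emptyset$ by (A3). By (A4), each vertex is the start of exactly one arrow and the end of at most one, and all paths are nonzero. Hence, $\La$ is the path algebra of the displayed quiver or of the linearly oriented quiver $A_\infty^\infty$.
\end{proof}

The category $\cA(\La,\cK)$ is a length category exactly when $\cK=\emptyset$. It is then the category $\mmod^b\La$ of finite dimensional modules, and (A4) is (A1) for the opposite algebra $\La^\circ$. This yields the following statement.

\begin{Cor}\label{length}
A connected Hom-finite length category has almost split sequences if and only if it is equivalent to the category of finite dimensional nilpotent representations of an oriented cycle, or to $\mmod^b\La$, where $\La$ is locally semiperfect and both $\La$ and $\La^\circ$ satisfy {\rm(A1)}.
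\end{Cor}

We also see that the two sufficient conditions in \cite[(4.8.5)]{LL}, taken together, are necessary; compare \cite{CS}. Recall that $\La$ is {\it locally semiprimary} if there are only finitely many nonzero paths between any two given vertices.

\begin{Cor}\label{converse}
Let $\La$ be locally semiprimary, given by a locally finite quiver. Then $\mmod^b\La$ has almost split sequences if and only if the finitely copresented indecomposable noninjective modules and the finitely presented indecomposable nonprojective modules are all finite dimensional.
\end{Cor}

\begin{proof}
The sufficiency is \cite[(4.8.5)]{LL}. For the necessity, recall that a module which is finitely generated and finitely cogenerated is finite dimensional; see \cite[(4.5.4)]{LL}. So $I_x$ is the injective envelope of $S_x$ in the ind-completion of $\mmod^b\La$. By (\ref{pruf}) and (\ref{lift})(1), $\La$ satisfies (A1), and dually, so does $\La^\circ$. Now apply (\ref{A1}) to both algebras.
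\end{proof}

\subsection{\sc Examples}
If all $P_x$ and $I_x$ are finite dimensional, then $(\La,\emptyset)$ is admissible. So the second family contains the module categories of all finite dimensional algebras. We end with examples having objects of infinite length.

\begin{Exam}\label{ex1}
Let $R=k[t^2,t^3]$, graded by $\deg t=1$. Let $\La$ have vertices $n\ge0$ and $\La(m,n)=R_{n-m}$, so that $\La$-modules are non-negatively graded $R$-modules. Put $K=k[t]$. All $I_n$ are finite dimensional, all $P_n\cong t^nR$ embed in $K$, and (A2) holds. Hence, $\cA(\La,\{K\})$ has almost split sequences. It is not hereditary, since $\rad P_0$ is not projective. It does not have enough injectives, by (\ref{cover})(1). Nor does it have enough projectives: the translate of the simple object at $(K,1)$ has zero socle, so this simple object is not covered, by (\ref{sink}) and (\ref{anch})(1).
\end{Exam}

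\begin{Exam}\label{ex2}
Let $\La$ be the path algebra of $\cdots\to-1\to0\to1\to\cdots$, and let $\cK=\{P_0\}$. This pair is admissible, and the exceptional vertices are the negative ones. Every simple object of $\cA(\La,\cK)$ is Pr\"ufer, so this category has no nonzero injective object. In it, $\Ext^1(S_{-1},P_0)=0$ because $P_{-1}\notin\cB$, whereas $\Ext^1(S_{-1},S_0)\ne0$. Thus it is not hereditary. So the first assertion of (\ref{noproj}) has no analogue for injective objects.
\end{Exam}

\begin{Exam}\label{ex3}
Consider the linearly ordered set formed by three consecutive copies of $\mathbb Z$. The finite direct sums of its interval representations $[a,b]$ form a Hom-finite abelian category with almost split sequences
$$0\longrightarrow[a+1,b+1]\longrightarrow[a,b+1]\oplus[a+1,b]\longrightarrow[a,b]\longrightarrow0\,;$$
see \cite{vR}. Let $\cA$ consist of those objects in which all maps from the first copy to the third vanish. It is closed under subobjects and quotients, and it contains the almost split sequences starting or ending with its indecomposable objects. So $\cA$ has almost split sequences and no nonzero projective or injective object. Take $a,b,c$ in the first, second and third copy, respectively. In $\cA$, the functor $\Ext^1([a,b],-)$ vanishes on $[b+1,c]$ but not on its quotient $[b+1,b+1]$. Hence $\cA$ is not hereditary, and the noetherian hypothesis in (\ref{noproj}) cannot be dropped.
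\end{Exam}

\begin{thebibliography}{99}

\bibitem{AR} {\sc M. Auslander and I. Reiten}, ``Stable equivalence of dualizing $R$-varieties,'' Adv. Math. 12 (1974) 306--366.

\bibitem{ARS} {\sc M. Auslander, I. Reiten and S. O. Smal\o}, ``Representation Theory of Artin Algebras,'' Cambridge Stud. Adv. Math. 36 (Cambridge University Press, Cambridge, 1995).

\bibitem{BLP} {\sc R. Bautista, S. Liu and C. Paquette}, ``Representation theory of strongly locally finite quivers,'' Proc. London Math. Soc. 106 (2013) 97--162.

\bibitem{CS} {\sc F. U. Coelho and S. O. Smal\o}, ``Almost split sequences in categories of quivers with relations,'' Representations of Algebra, Vol. I, II (Beijing Normal University Press, Beijing, 2002) 183--191.

\bibitem{Do} {\sc S. Donkin}, ``On the existence of Auslander-Reiten sequences of group representations I, II, III,'' Algebr. Represent. Theory 1 (1998).

\bibitem{DK} {\sc Yu. A. Drozd and V. V. Kirichenko}, ``On quasi-Bass orders,'' Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972) 328--370.

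\bibitem{Ga} {\sc P. Gabriel}, ``Des cat\'egories ab\'eliennes,'' Bull. Soc. Math. France 90 (1962) 323--448.

\bibitem{Kr} {\sc H. Krause}, ``Auslander-Reiten duality for Grothendieck abelian categories,'' Trans. Amer. Math. Soc. 371 (2019) 2455--2472.

\bibitem{LZ} {\sc H. Lenzing and R. Zuazua}, ``Auslander-Reiten duality for abelian categories,'' Bol. Soc. Mat. Mexicana 10 (2004) 169--177.

\bibitem{LL} {\sc Z. Lin and S. Liu}, ``Auslander-Reiten theory via Nakayama duality in abelian categories,'' arXiv:2512.19296 (2025).

\bibitem{Pa} {\sc C. Paquette}, ``A non-existence theorem for almost split sequences,'' arXiv:1104.1195 (2011).

\bibitem{RV} {\sc I. Reiten and M. Van den Bergh}, ``Noetherian hereditary abelian categories satisfying Serre duality,'' J. Amer. Math. Soc. 15 (2002) 295--366.

\bibitem{Ri} {\sc C. M. Ringel}, ``A ray quiver construction of hereditary abelian categories with Serre duality,'' Representations of Algebra, Vol. I, II (Beijing Normal University Press, Beijing, 2002).

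\bibitem{vR} {\sc A.-C. van Roosmalen}, ``Classification of abelian hereditary directed categories satisfying Serre duality,'' Trans. Amer. Math. Soc. 360 (2008) 2467--2503.

\bibitem{Sm} {\sc S. O. Smal\o}, ``Almost split sequences in categories of representations of quivers,'' Proc. Amer. Math. Soc. 129 (2001) 695--698.

\end{thebibliography}
\end{document}
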